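\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbf{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dcc}{\delta_{\textup{cc}}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PGU}{PGU}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
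\DeclareMathOperator{\cp}{cp}

\begin{document}

\title[Conjugacy classes of derangements: a short proof]{A short proof of the Boston--Shalev conjecture for conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eberhard and Garzoni showed that, in every faithful primitive action of a finite almost simple group of Lie type, derangements account for at least a fixed positive proportion of the conjugacy classes. We give a short proof of this theorem. The anatomy of palindromic polynomials is replaced by two elementary counts of ordinary polynomials in a residue class, and outer automorphisms are handled by counting commuting pairs.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The theorem of Eberhard and Garzoni}

A \emph{derangement} is a permutation that moves every point. For a finite group $G$ acting on a set $\Omega$, write $\delta(G,\Omega)$ for the proportion of elements that are derangements, and $\dcc(G,\Omega)$ for the corresponding proportion of conjugacy classes. Jordan observed that both are positive when the action is transitive and $|\Omega|\ge2$. Boston and Shalev conjectured that $\delta(G,\Omega)$ has an absolute positive lower bound when $G$ is also simple. This was proved by {\L}uczak and Pyber \cite{LP} for alternating groups and by Fulman and Guralnick \cite{FG03,FG12,FG17,FG18} for groups of Lie type.

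Guralnick and Zalesski asked the same question about $\dcc$. The answer is negative for alternating groups, but Eberhard and Garzoni \cite{EG} showed that it is positive for groups of Lie type, even almost simple ones. The purpose of this paper is to give a simpler proof of their result.

\begin{theorem}[Eberhard--Garzoni]\label{thm:main}
There is an absolute constant $\epsilon>0$ with the following property. If a finite almost simple group $G$ of Lie type acts on a set $\Omega$ with $|\Omega|\ge2$, and the socle of $G$ is transitive, then $\dcc(G,\Omega)\ge\epsilon$.
\end{theorem}

The socle is transitive in every faithful primitive action, so this formulation contains both \cite[Theorem~1.2]{EG} and \cite[Theorem~1.3]{EG}.

\subsection{Relation to the original proof}

The work in \cite{EG} lies in two places. The first is the case of classical groups of large rank with point stabilizer in one of Aschbacher's classes $\cC_1$, $\cC_2$, $\cC_3$. For this, Eberhard and Garzoni develop an analytic theory of palindromic polynomials, including prime polynomial theorems, Poisson-type tail bounds, a multiplication table estimate, a sieve, and an identity for the Liouville function. They combine it with class counts in wreath products and extension field subgroups. The second is an estimate for the number of conjugacy classes of an almost simple group, which they prove by going through the types of outer automorphism, using Brauer characters for graph automorphisms.

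We keep their overall plan, which is to pass to the inner-diagonal part of $G$ and count characteristic polynomials, but we replace both of these arguments. No result of \cite{EG} is used. Like that paper, we quote Aschbacher's theorem, the class number bounds of Fulman and Guralnick, and the bounded-rank case of the Boston--Shalev conjecture. Where it quotes a bound for the class numbers of maximal subgroups \cite[Lemma~7.6]{FG12}, we quote Liebeck's older bound for their orders, which depends on the classification of finite simple groups. These inputs are stated in Section~\ref{sec:prelim}. In large rank, no earlier result on derangements is needed.

The longer method gives more than Theorem~\ref{thm:main}. It determines when almost all semisimple classes consist of derangements \cite[Theorem~1.4]{EG}, and it gives an asymptotic formula for the class number \cite[Theorem~5.4]{EG}. We do not recover these further results.

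\subsection{Ordinary polynomials in place of palindromic ones}

The proof has four steps.

First, a change of variable turns the characteristic polynomials that we need, in every classical group, into ordinary monic polynomials over $\F_q$. For symplectic and orthogonal groups this is the substitution $\lambda+\lambda^{-1}$, which also appears in \cite{EG}. For unitary groups it is the classical Cayley transform. The determinant, the spinor norm and the type of the quadratic form then depend only on the residue of the polynomial modulo a fixed quadratic, so they are exactly equidistributed. The criteria we use for the type are familiar from the theory of self-reciprocal polynomials \cite{Meyn,AV}.

Second, for subspace actions we need many polynomials with no divisor of a given degree $k$. A union bound just fails, because a random polynomial has one such divisor on average. It succeeds, for all $k$ and $q$ at once, if we count only polynomials without roots. The analogous conclusion for permutations is due to Dixon \cite{Dixon}, and eigenvalue-free matrices were studied as derangements by Neumann and Praeger \cite{NP98}; see also \cite{FG17}.

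Third, for the remaining maximal subgroups $M$, including those in $\cC_2$ and $\cC_3$, we use Lagrange's theorem: many classes have an eigenvalue whose order does not divide $|M|$. The idea of using an irreducible factor of more than half the degree, together with primitive prime divisors, comes from the recognition algorithms of Neumann, Niemeyer and Praeger \cite{NP92,NiP} and from \cite{GPPS}. Shalev \cite{Shalev} used element orders to find derangements in linear groups.

Finally, we need the class number of $G$ only up to a constant factor. Outer automorphisms of bounded order, and in particular graph automorphisms, can therefore be estimated trivially. One application of Shintani descent deals with the others.

\subsection{Notation}

\begin{itemize}[label=$\diamond$]
\item $k(G)$ is the class number of $G$.
\item $A\ll B$ and $B\gg A$ mean that $A\le CB$ for an absolute constant $C>0$. A subscript, as in $\ll_r$, indicates a parameter on which $C$ may depend.
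\item ``Large'' means larger than a suitable absolute constant.
\end{itemize}

\section{Anatomy of polynomials in a residue class}\label{sec:poly}

Fix a monic quadratic $D\in\F_q[Y]$ and let $\cU$ be the unit group of $\F_q[Y]/(D)$, so that $|\cU|\ge(q-1)^2$. For $h\in\cU$, let $\cP_h(n)$ be the set of monic polynomials of degree $n$ with residue $h$. For $n\ge2$ this set has size $q^{n-2}$. Consequently, if $g$ is monic and prime to $D$, and $\deg g\le n-2$, then
\begin{equation}\label{eq:multiples}
|\{f\in\cP_h(n): g\mid f\}|=|\cP_{h/g}(n-\deg g)|=q^{n-2-\deg g}.
\end{equation}

\subsection{Polynomials without a factor of a given degree}

\begin{proposition}\label{prop:no-factor}
Let $n\ge10$, $1\le k\le n-1$ and $h\in\cU$. At least $q^{n-2}/24$ members of $\cP_h(n)$ have no divisor of degree $k$.
\end{proposition}

\begin{proof}
We may assume $k\le n/2$. Call a polynomial \emph{rootless} if it has no root in $\F_q$. Let $z\le q$ be the number of points of $\F_q$ at which $D$ does not vanish; only these can be roots of a polynomial prime to $D$. Put
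\[
s_i=\binom zi q^{-i},\qquad \beta=1-s_1+s_2.
\]
Let $m\ge5$ and $h'\in\cU$. By \eqref{eq:multiples} and the Bonferroni inequalities, the proportion of rootless polynomials in $\cP_{h'}(m)$ lies between $\beta-s_3$ and $\beta$. Since $z\le q$ we have $s_3\le s_2/3\le\beta/3$. The Bonferroni inequality for $z$ independent events of probability $1/q$ also gives $\beta\ge(1-1/q)^z\ge1/4$.

Among all monic polynomials of degree $k$, at most half are rootless. Indeed there are none if $k=1$, and for $k\ge2$ the same inequality bounds their proportion by $1-1+\binom q2q^{-2}<1/2$.

Now suppose that $f\in\cP_h(n)$ is rootless and has a monic divisor $g$ of degree $k$. Then $g$ is rootless and prime to $D$, and $f/g$ is a rootless member of $\cP_{h/g}(n-k)$. As $n-k\ge5$, there are at most $\frac12q^k\cdot\beta q^{n-k-2}$ such $f$. This leaves at least
\[
\left(\tfrac23-\tfrac12\right)\beta q^{n-2}\ge q^{n-2}/24
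\]
rootless members of $\cP_h(n)$ with no divisor of degree $k$.
\end{proof}

\subsection{Polynomials with a root in a given set}

\begin{proposition}\label{prop:root}
Let $n$ be large, let $h\in\cU$, and let $\cE$ be a set of integers in $(n/2,n-2]$. For each $e\in\cE$ let $A_e\subset\F_{q^e}$ have size at least $q^e/5$. Then at least $|\cE|q^{n-2}/(6n)$ members of $\cP_h(n)$ have a root in $\bigcup_{e\in\cE}A_e$.
\end{proposition}

\begin{proof}
At most $2q^{e/2}\le q^e/30$ elements of $\F_{q^e}$ have degree less than $e$ over $\F_q$. So at least $q^e/(6n)$ monic irreducible polynomials of degree $e$ have a root in $A_e$. By \eqref{eq:multiples}, each of them divides $q^{n-2-e}$ members of $\cP_h(n)$. Nothing is counted twice when we sum over these polynomials and over $e$, because a polynomial of degree $n$ has at most one irreducible factor of degree greater than $n/2$.
\end{proof}

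\section{Preliminaries on groups of Lie type}\label{sec:prelim}

\subsection{Definitions}\label{subsec:defs}

By Jordan's observation we may ignore finitely many socles in Theorem~\ref{thm:main}, and we do so from now on. We then have the following standard description \cite[Theorems~2.2.3, 2.5.1 and 2.5.12]{GLS}.

The socle is $S=I'$, where $I=X_\sigma$ is the group of fixed points of a Steinberg endomorphism $\sigma$ of a simple adjoint algebraic group $X$ of rank $r$ over $\overline{\F}_p$. We may assume that $\sigma$ commutes with the standard $p$-th power Frobenius map $\varphi$, and that $\sigma^u=\varphi^a$, where $u\le3$ is the order of the diagram symmetry induced by $\sigma$. The \emph{level} of $\sigma$ is $q=p^{a/u}$. The subgroup $I\gen\varphi$ has index at most $6$ in $\Aut(S)$, and $I\gen\varphi/I$ is cyclic of order $a$. We always have $|I:S|\le r+1$. Moreover $|I:S|\le4$ unless $I$ is $\PGL_{r+1}(q)$ or $\PGU_{r+1}(q)$.

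If $r$ is large then $S$ is classical, and we work in one of the groups
\begin{equation}\label{eq:classical}
\begin{gathered}
\SL_n(q)\le\Gamma\le\GL_n(q),\qquad \SU_n(q)\le\Gamma\le\GU_n(q),\\
\Gamma=\Sp_{2n}(q),\qquad \Gamma=\Omega^\pm_{2n}(q),\qquad \Gamma=\Omega_{2n+1}(q)\quad(q\text{ odd}),
\end{gathered}
\end{equation}
always with $n$ large. Let $V=\F_Q^d$ be the natural module, so $Q=q^2$ in the unitary case and $Q=q$ otherwise. Let $Z$ be the group of scalars in $\Gamma$. Let $t$ be the index of $\Gamma$ in $\GL_n(q)$ or $\GU_n(q)$ in the first two cases, and let $t=1$ in the others.

\subsection{Basic results on conjugacy classes}

We use Gallagher's inequalities \cite{Gallagher}: for finite groups $H\le G$, each of $k(G)$ and $k(H)$ is at most $|G:H|$ times the other. We also use the following results.

\begin{theorem}[Fulman--Guralnick]\label{thm:FG}
Let $X$, $I$, $S$, $r$ and $q$ be as above.
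\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $\tau$ is a Steinberg endomorphism of $X$ of level $q_0$, then $k(X_\tau)\ll q_0^r$.
\item If $S\le N\le I$, then $k(N)\ll q^r/|I:N|$.
\item Every element of $I$ has a centralizer of order $\gg_r q^r$.
\item If $S$ is transitive on $\Omega$ and $|\Omega|\ge2$, then $\delta(S,\Omega)\gg_r1$.
\end{enumerate}
\end{theorem}

Parts (1) and (3) are contained in \cite[Theorems~1.1 and 1.4]{FG12}. Part (2) is \cite[Corollaries~3.7 and 3.11]{FG12} for linear and unitary groups, and otherwise follows from (1) since $|I:N|\le4$. Part (4) is proved in \cite[Sections~3 and 4]{FG03}. We use (3) and (4) only for bounded $r$.

\subsection{Orders of maximal subgroups}

We need only a crude form of the subgroup structure theorems. Below, $b$ denotes a prime and $\Or_m$ an orthogonal group of any type.

\begin{theorem}[Aschbacher, Liebeck]\label{thm:AL}
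Let $\Gamma$ be as in \eqref{eq:classical}, and let $M$ be a maximal subgroup of $\Gamma$ that contains $Z$ but not $\Gamma'$. Then one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $M$ is reducible on $V$.
\item $q$ is even, $\Gamma=\Sp_{2n}(q)$ and $M=\Or^\pm_{2n}(q)$.
\item $|M/Z|<Q^{3d}$.
\item For one of the following groups $H$, all primes greater than $d+2$ that divide $|M|$ also divide $(Q-1)|H|$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\GL_{\floor{d/2}}(Q)$ or $\GL_d(Q^{1/b})$;
\item $\GL_{n/b}(q^b)$, $\GU_{n/b}(q^b)$ with $b$ odd, $\Sp_{d/b}(q^b)$ or $\Or_{d/b}(q^b)$, according as $\Gamma$ is linear, unitary, symplectic or orthogonal;
\item $\Sp_n(q)$ or $\Or_n(q)$, with $\Gamma$ linear;
\item $\GU_n(q^{1/2})$ with $\Gamma$ linear, or $\GU_n(q)$ with $\Gamma$ symplectic or orthogonal.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
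By \cite{Aschbacher} and \cite[Theorem~4.1]{Liebeck} (see also \cite[Theorem~5.2.4]{KL}), either (c) holds, or $M/Z$ is alternating or symmetric of degree at most $d+2$, or $M$ belongs to one of the classes $\cC_1,\dots,\cC_8$ described in \cite[Chapter~4]{KL}. Class $\cC_1$ gives (a). In the alternating and symmetric cases, and in $\cC_6$, no prime greater than $d+2$ divides $|M/Z|$, so (d) holds trivially. Members of $\cC_2$, $\cC_4$ and $\cC_7$ preserve a direct sum or tensor decomposition with at most $d$ factors, each of dimension at most $d/2$, and members of $\cC_5$ lie in $\F_Q^\times\GL_d(Q^{1/b})$. These give (i). A member of $\cC_3$ lies in $H.b$, with $H$ as in (ii) or (iv). A member of $\cC_8$ either satisfies (b) or lies in the similarity group associated with a group in (iii) or (iv).
\end{proof}

\subsection{Semisimple elements and polynomials}

Fix $\omega\in\F_{q^2}\smallsetminus\F_q$. We attach to $\Gamma$ a quadratic $D$ and a rational function $\theta$ as follows, and we use the notation of Section~\ref{sec:poly} for this $D$.
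\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c}
\Gamma & D & \theta(\lambda)\\ \hline
\text{linear} & Y^2 & \lambda\\
\text{unitary} & (Y-\omega)(Y-\omega^q) & (\omega^q\lambda-\omega)/(\lambda-1)\\
\text{symplectic or orthogonal} & Y^2-4 & \lambda+\lambda^{-1}
\end{array}
\]
In the unitary case $\theta$ has inverse $y\mapsto(y-\omega)/(y-\omega^q)$, and it satisfies
\begin{equation}\label{eq:cayley}
\theta(\lambda)^q=\theta(\lambda^{-q}).
\end{equation}
For a monic polynomial $f$ prime to $D$, let $\Lambda(f)$ be the multiset of solutions $\lambda\in\overline{\F}_q^\times$ of $\theta(\lambda)=y$, where $y$ runs over the roots of $f$ with multiplicity. Each root contributes one solution in the linear and unitary cases, and a pair $\lambda\ne\lambda^{-1}$ in the others. Clearly $\Lambda(f)$ determines $f$.

\begin{lemma}\label{lem:elements}
There is a set $\cR\subset\cU$ with $|\cR|\gg q^2/t$ such that, for all $h\in\cR$ and $f\in\cP_h(n)$, some $x_f\in\Gamma$ has eigenvalues $\Lambda(f)$, together with a single eigenvalue $1$ if $\Gamma=\Omega_{2n+1}(q)$. In that last case, $\cR$ and the $x_f$ can be chosen so that all the nondegenerate hyperplanes $[V,x_f]$ have a type prescribed in advance.
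\end{lemma}

\begin{proof}
For each monic $f$ prime to $D$ we construct a space and an isometry $x_f$ of it with eigenvalues $\Lambda(f)$. It is enough to do so for irreducible $f$, since we can then take orthogonal direct sums. Afterwards we determine when $x_f\in\Gamma$, for $f$ of degree $n$.

\textbf{Case 1:} $\Gamma$ is linear or unitary. In the linear case take the companion matrix. In the unitary case let $E=\F_{q^2}[Y]/(f)$, with the involution $w\mapsto\bar w$ that conjugates coefficients. As $f$ is separable, the hermitian form $\Tr_{E/\F_{q^2}}(w_1\bar w_2)$ is nondegenerate. The element $\xi=(Y-\omega)/(Y-\omega^q)$ of $E$ satisfies $\xi\bar\xi=1$, so multiplication by $\xi$ is an isometry. Its eigenvalues are $\Lambda(f)$.

For $f$ of degree $n$ we get $\det x_f=(-1)^nf(0)$ and $\det x_f=f(\omega)^{1-q}$, respectively. Up to a fixed sign, these formulas define homomorphisms from $\cU$ onto $\det\GL_n(q)$ and $\det\GU_n(q)$. Hence $x_f\in\Gamma$ for exactly $|\cU|/t$ residues.

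\textbf{Case 2:} $\Gamma$ is symplectic or orthogonal. Let $f$ be irreducible of degree $m$, let $y$ be a root, and let $K=\F_q(y)$. The map $(w_1,w_2)\mapsto(-w_2,w_1+yw_2)$ of $K^2$ has characteristic polynomial $T^2-yT+1$. It preserves the standard alternating form and the quadratic form
\[
\nu(w_1,w_2)=w_1^2+yw_1w_2+w_2^2.
\]
Since $y^2\ne4$, the map is semisimple and $\nu$ is nondegenerate. Regard $K^2$ as a space over $\F_q$ and compose both forms with $\Tr_{K/\F_q}$. This gives $x_f$, and settles the symplectic case with $\cR=\cU$.

If $\nu$ has a nontrivial zero, then $\Tr\circ\,\nu$ vanishes on a $K$-line and so has plus type. Otherwise $\nu$ is the norm form of the quadratic extension of $K$. Then $\Tr\circ\,\nu$ has $(q^{m-1}-1)(q^m+1)$ nontrivial zeros, and so has minus type. For $q$ odd, the first alternative holds exactly when $y^2-4$ is a square in $K$. For $q$ even, it holds exactly when $\Tr_{K/\F_2}(1/y)=0$. Taking the norm or the trace to $\F_q$, we find that the type is plus if and only if
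\begin{equation}\label{eq:type}
f(2)f(-2)\text{ is a square}\quad(q\text{ odd}),\qquad
\Tr_{\F_q/\F_2}\bigl(f'(0)/f(0)\bigr)=0\quad(q\text{ even}).
\end{equation}
Types multiply in orthogonal sums, so this criterion is valid for reducible $f$ as well.

Now let $\deg f=n$. If $d=2n$, we require the constructed space to have the type of $V$. If $d=2n+1$, we require it to have the prescribed type, identify it with a hyperplane of $V$, and let $x_f$ act trivially on the perpendicular line.

If $q$ is even, then $x_f$ has odd order and so lies in $\Gamma$, which has index $2$ in the orthogonal group. The residue of $f$ modulo $D=Y^2$ amounts to the pair $(f(0),f'(0))$, so by \eqref{eq:type} half of the residues in $\cU$ give the required type.

If $q$ is odd, then $x_f$ has determinant $1$ and no eigenvalue $-1$. By Zassenhaus's formula \cite{Zassenhaus}, the spinor norm of such an isometry is $\det\frac12(1+x_f)$ modulo squares, and this determinant is $(-1)^nf(-2)/4^n$. Thus the type and the condition $x_f\in\Gamma$ together prescribe the square classes of $f(2)$ and $f(-2)$. A quarter of the residues in $\cU$ qualify.
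\end{proof}

\section{Groups of inner-diagonal automorphisms}

The aim of this section is the following lower bound, in the notation of Section~\ref{subsec:defs}.

\begin{proposition}\label{prop:inndiag}
Let $S\le N\le I$. If $N$ acts on a set $\Omega$ with $|\Omega|\ge2$ and $S$ is transitive, then $N$ has $\gg q^r/|I:N|$ conjugacy classes of derangements.
\end{proposition}

\subsection{Bounded rank}\label{subsec:bounded}

By Theorem~\ref{thm:FG}(4), $S$ contains $\gg_r|I|$ derangements. By Theorem~\ref{thm:FG}(3), every class of $N$ has size $\ll_r|I|/q^r$. So there are $\gg_r q^r$ classes of derangements, which proves Proposition~\ref{prop:inndiag} for bounded $r$.

\subsection{Classical groups}

In large rank we deduce Proposition~\ref{prop:inndiag} from its counterpart for matrix groups.

\begin{proposition}\label{prop:classical}
Let $\Gamma$ and $M$ be as in Theorem~\ref{thm:AL}. Then $\gg q^n/t$ conjugacy classes of $\Gamma$ are disjoint from $M$.
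\end{proposition}

Call $f$ \emph{good} if the element $x_f$ of Lemma~\ref{lem:elements} lies in no conjugate of $M$. Different polynomials give elements with different eigenvalues, and hence different classes. Since $|\cR|\gg q^2/t$, it suffices to find $\gg q^{n-2}$ good polynomials in $\cP_h(n)$ for each $h\in\cR$.

\subsection{Subspace actions}

Suppose that $\Gamma$ is not linear and that $M$ fixes a subspace $U\le U^\perp$ of dimension $\floor{d/2}$. The factors of the series $0\le U\le U^\perp\le V$ have dimension at most $\floor{d/2}$, and the kernel of the action of $M$ on them is a $p$-group. So $M$ satisfies (d)(i) of Theorem~\ref{thm:AL}. We regard such an $M$ as belonging to case (d), and exclude it from case (a).

\begin{proof}[Proof of Proposition~\ref{prop:classical} in cases \textup{(a)} and \textup{(b)}]
In case (a), let $U$ be a nonzero $M$-invariant subspace of least dimension. If $f$ is not good, then $x_f$ fixes a $\Gamma$-translate of $U$. If $\Gamma$ is linear, this forces $f$ to have a divisor of degree $\dim U$, and Proposition~\ref{prop:no-factor} finishes the proof.

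Otherwise, minimality shows that $\dim U\le d/2$ and that $U\cap U^\perp$ is $0$ or $U$. Put $W=U$ or $W=U^\perp/U$, respectively. Then $W$ carries a nondegenerate hermitian or bilinear form, and $1\le\dim W\le d-2$. Let $k=\dim W$ in the unitary case and $k=\floor{(\dim W)/2}$ in the other cases, so that $k\le n-1$.

If $f$ is not good, then a conjugate of $x_f$ induces an isometry of $W$. We claim that $f$ has a divisor of degree $k$. In the unitary case, the multiset of eigenvalues on $W$ is stable under $\lambda\mapsto\lambda^{-q}$. By \eqref{eq:cayley}, the product of $Y-\theta(\lambda)$ over this multiset lies in $\F_q[Y]$, and it is the required divisor. In the other cases the multiset is stable under both $\lambda\mapsto\lambda^q$ and $\lambda\mapsto\lambda^{-1}$. Apart from at most one eigenvalue $1$, it consists of $k$ pairs $\{\lambda,\lambda^{-1}\}$ from $\Lambda(f)$, and we take the product of $Y-\theta(\lambda)$ over these pairs. This proves the claim. If $k\ge1$, we again conclude by Proposition~\ref{prop:no-factor}.

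If $k=0$, then by the exclusion above $\Gamma$ is orthogonal and $U$ is a nondegenerate line. An isometry fixing such a line acts on it as $\pm1$. If $d$ is even, then $x_f$ has no eigenvalue $\pm1$, so every $f$ is good. If $d$ is odd, the only nondegenerate line fixed by $x_f$ is $[V,x_f]^\perp$. We prescribe for $[V,x_f]$ the type opposite to that of $U^\perp$, and again every $f$ is good.

In case (b), with $M=\Or^\pm_{2n}(q)$, we take $\cR$ and the elements $x_f$ from Lemma~\ref{lem:elements} applied to the subgroup $\Omega^\mp_{2n}(q)$ of $\Gamma$. If $f$ were not good, then $x_f$ would preserve two distinct quadratic forms with the same polarization. Their difference is the square of a nonzero linear form, which $x_f$ would also preserve. But $x_f$ has no eigenvalue $1$. So every $f$ is good.
\end{proof}

\subsection{The other actions}

Call an integer $e$ \emph{admissible} if $n/2<e\le n-2$ and, in the unitary case, $e$ is odd. Put $c_e=q^e-1$ in the linear case and $c_e=q^e+1$ otherwise.

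\begin{lemma}\label{lem:orders}
In cases \textup{(c)} and \textup{(d)} of Theorem~\ref{thm:AL}, there are $\gg n$ admissible integers $e$ such that $c_e$ does not divide $|M|$.
\end{lemma}

\begin{proof}
In case (c) we have $|M|\le(q+1)Q^{3d}\le q^{6n+5}$. Consider $13$ consecutive admissible integers. For any two of them, $e<e'$, the number $\gcd(c_e,c_{e'})$ divides $q^{e'-e}-1$ and so is less than $q^{24}$. The least common multiple of the $13$ numbers $c_e$ is therefore at least
\[
\prod_e c_e\Big/\prod_{e<e'}\gcd(c_e,c_{e'})\ge q^{13n/2-O(1)}.
\]
This exceeds $|M|$ for large $n$, so one of the $13$ numbers does not divide $|M|$.

In case (d), put $v=1$ if $\Gamma$ is linear and $v=2$ otherwise. Zsigmondy's theorem \cite{Zsigmondy} states that for each $m>6$ there is a prime modulo which $p$ has order $m$. For admissible $e$, let $\ell_e$ be such a prime for $p^m=q^{ve}$. The primes $\ell_e$ are distinct, odd and different from $p$, and $\ell_e\mid c_e$. Since $q^{ve}>Q^{d/2}$, every power $P$ of $p$ with $1<P\le Q^d$ satisfies
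\begin{equation}\label{eq:ppd}
\ell_e\mid P-1\quad\Longrightarrow\quad P=q^{ve}.
\end{equation}
In particular $\ell_e\nmid Q-1$. Suppose that $\ell_e$ divides $|H|$, and apply \eqref{eq:ppd} to the order formula for $H$.
\begin{enumerate}[label=(\roman*)]
\item Here $\ell_e\mid P-1$ for some $P\le Q^{d/2}$, which is impossible.
\item Here $\ell_e\mid q^{vbi}-1$ with $bi\le n$, so $b\mid e$.
\item Here $\ell_e\mid q^{2i}-1$ with $2i\le n$, so $e$ is even.
\item Here $\ell_e\mid q^{vi/2}-(-1)^i$ with $i\le n$. Then $\ell_e\mid q^{vi}-1$, so $i=e$. As $\ell_e\nmid q^{ve/2}-1$, it follows that $e$ is odd.
\end{enumerate}
For unitary $\Gamma$ only (i) and (ii) occur, and in (ii) the prime $b$ is odd. So in every case, among any two consecutive admissible integers there is one with $\ell_e\nmid(Q-1)|H|$. For such an $e$, either $\ell_e\nmid|M|$ or $\ell_e\le d+2$. There are only $o(n)$ primes up to $d+2$, and the lemma follows.
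\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:classical} in cases \textup{(c)} and \textup{(d)}]
Let $\cE$ be the set of integers given by Lemma~\ref{lem:orders}. For $e\in\cE$ put
\[
A_e=\{\theta(\lambda):\lambda\in\overline{\F}_q,\ \lambda^{c_e}=1,\ \lambda^{|M|}\ne1\}.
\]
Then $A_e\subset\F_{q^e}$. In the unitary case this follows by applying \eqref{eq:cayley} $e$ times, since $e$ is odd, and in the other cases it is immediate. The $c_e$-th roots of unity with $\lambda^{|M|}=1$ form a proper subgroup, and $\theta$ is at most two-to-one, so $|A_e|\ge c_e/4\ge q^e/5$. By Proposition~\ref{prop:root}, there are $\gg q^{n-2}$ polynomials $f\in\cP_h(n)$ with a root in some $A_e$. For each of them, $x_f$ has an eigenvalue $\lambda$ with $\lambda^{|M|}\ne1$. Hence $f$ is good, by Lagrange's theorem.
\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Proposition~\ref{prop:inndiag}]
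By Section~\ref{subsec:bounded} we may assume that $r$ is large. If $S$ is linear or unitary, let $\Gamma$ be the preimage of $N$ in $\GL_n(q)$ or $\GU_n(q)$. Then $r=n-1$, $t=|I:N|$ and $|Z|\le q+1$. Otherwise choose $\Gamma$ in \eqref{eq:classical} with $\Gamma/Z=S$. Then $r=n$, $t=1$, $|Z|\le2$ and $|N:S|\le4$.

In both cases $\Gamma$ acts on $\Omega$ with $Z$ acting trivially and $\Gamma'$ transitively. So a maximal subgroup $M$ containing a point stabilizer contains $Z$ but not $\Gamma'$. By Proposition~\ref{prop:classical}, $\Gamma$ has $\gg q^n/t$ classes of derangements. At most $|Z|\,|N:\Gamma/Z|$ of them map into any one class of $N$, which gives the required bound.
\end{proof}

\section{Almost simple groups}

It remains to bound $k(G)$ from above. For finite subsets $A$ and $B$ of a group, let $\cp(A,B)$ be the number of commuting pairs in $A\times B$. If $x$ normalizes a finite group $N$, let $k(N;x)$ be the number of orbits of $N$ acting on the coset $Nx$ by conjugation. This number depends only on the automorphism of $N$ induced by $x$. The next lemma is a variant of \cite[Lemma~2.2]{FG12}.

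\begin{lemma}\label{lem:cyclic}
Let $N$ be a normal subgroup of a finite group $G$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For $x\in G$ we have $k(N;x)=\cp(N,Nx)/|N|\le k(N)$.
\item Suppose that $G/N$ is cyclic of order $m$, and for each $e\mid m$ let $Nx_e$ be any element of order $e$ in $G/N$. Then
\[
k(G)\le\frac1m\sum_{e\mid m}e^2\,k(N;x_e).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The equality is the orbit-counting lemma. For $g\in N$, the set of elements of $Nx$ commuting with $g$ is empty or a coset of $C_N(g)$. Hence $\cp(N,Nx)\le\cp(N,N)=|N|k(N)$.

(2) We have $|G|k(G)=\sum\cp(A,B)$, where $A$ and $B$ run over $G/N$. The bijections $(g,h)\mapsto(h,g)$ and $(g,h)\mapsto(g,gh)$ show that $\cp(A,B)=\cp(B,A)=\cp(A,AB)$. Suppose that $A$ and $B$ generate the subgroup of order $e$. By Euclid's algorithm, these moves and their inverses take $(A,B)$ to $(N,C)$ for some generator $C$ of that subgroup. They then take it to $(Nx_e,C)$, and finally to $(Nx_e,N)$. So $\cp(A,B)=|N|k(N;x_e)$. There are at most $e^2$ such pairs $(A,B)$.
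\end{proof}

We also need Shintani descent (see \cite[Theorem~2.1]{Harper}), whose standard proof we recall.

\begin{lemma}[Shintani descent]\label{lem:shintani}
If $\sigma$ and $\tau$ are commuting Steinberg endomorphisms of $X$, then $k(X_\sigma;\tau)=k(X_\tau;\sigma)$.
\end{lemma}

\begin{proof}
Form the abstract group $X\rtimes(\gen\sigma\times\gen\tau)$, and let $X$ act by conjugation on the commuting pairs in $X\sigma\times X\tau$. By the Lang--Steinberg theorem, $X$ is transitive on $X\sigma$. The stabilizer of $\sigma$ is $X_\sigma$, and the elements of $X\tau$ commuting with $\sigma$ form the coset $X_\sigma\tau$. So the number of orbits on pairs is $k(X_\sigma;\tau)$. By symmetry it is also $k(X_\tau;\sigma)$.
\end{proof}

\begin{proposition}\label{prop:class-number}
Let $S\le G\le\Aut(S)$ and $N=G\cap I$. Then
\[
k(G)\ll\frac{q^r}{|I:N|\,|G:N|}.
\]
\end{proposition}

\begin{proof}
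The subgroup $G\cap I\gen\varphi$ contains $N$ and has index at most $6$ in $G$. By Gallagher's inequalities we may therefore assume that $G\le I\gen\varphi$. Then $G/N$ is cyclic, and its order $m$ divides $a$. For $e\mid m$, put $\tau=\varphi^{a/e}$ and choose $x_e\in G\cap I\tau$. The level of $\tau$ is $p^{a/e}\le q^{3/e}$. If $e\ge6$, then Lemmas~\ref{lem:cyclic}(1) and \ref{lem:shintani} and Theorem~\ref{thm:FG}(1) give
\[
k(N;x_e)\le\frac{\cp(I,I\tau)}{|N|}=|I:N|\,k(X_\tau;\sigma)\le|I:N|\,k(X_\tau)\ll|I:N|\,q^{r/2}.
\]
For $e\le5$ we use the bound $k(N;x_e)\le k(N)$. By Lemma~\ref{lem:cyclic}(2) and Theorem~\ref{thm:FG}(2),
\[
m\,k(G)\ll\frac{q^r}{|I:N|}+m^3|I:N|\,q^{r/2}.
\]
Finally, $m\le3\log_2q$ and $|I:N|\le r+1$, so $m^3|I:N|^2\ll(\log q^r)^3\ll q^{r/2}$. Thus the second term is at most a constant times the first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
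Let $S$ be the socle of $G$ and let $N=G\cap I$. By Proposition~\ref{prop:inndiag}, $N$ has $\gg q^r/|I:N|$ classes of derangements. A class of $G$ contains at most $|G:N|$ classes of $N$, so $G$ has $\gg q^r/(|I:N|\,|G:N|)$ classes of derangements. By Proposition~\ref{prop:class-number}, this is $\gg k(G)$.
\end{proof}

\end{document}
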